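\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Escape of Light to Null Infinity at Any Rate of Bondi Mass Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light emitted tangentially at a large radius is known to reach null infinity if the Bondi mass aspect does not decrease too fast, and this condition has been linked to the bound $|\dot m|\leqslant 0.3820\,c^3/G$. We show that no condition on the rate is needed, in general relativity or in Brans--Dicke theory. If the metric and its derivatives along the outgoing null cones are within $R/r$ of their flat values, every photon emitted at $r_0\geqslant52R$ with $dr/du\geqslant0$ escapes. Inward photons escape as well, outside a cone of angle $O[(R/r_0)\ln(r_0/R)]$, and this order is optimal. If the metric is asymptotically flat only in a region $r\geqslant vt$, the sharp threshold for escape is $dr/du=(2v^2-1)/(2-2v^2)$. We also find the exact range of mass loss allowed by the earlier condition. In general relativity its upper end is $c^3/(2G)$ rather than $0.3820\,c^3/G$, and in Brans--Dicke theory it is an explicit function of the scalar flux.
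\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves are observed far from their sources~\cite{LIGO}, in a region described by the formalism of Bondi and Sachs~\cite{Bondi,Sachs}. The metric there is nearly flat, but its derivative with respect to the retarded time $u$ decays only as $1/r$. In four dimensions the radiation therefore enters the radial equation of a light ray at the same order as the centrifugal term. It is then not obvious that light emitted at large $r$ reaches null infinity.

This was pointed out by Amo, Izumi, Tomikawa, Yoshino and Shiromizu~\cite{Amo1}. They found that the radial acceleration of a tangential photon is governed by the tensor
\begin{equation}\label{Omega}
\Omega_{AB}=(1+\dot M)\,q_{AB}+\tfrac12N_{AB}\,,
\end{equation}
where $M$ is the mass aspect, $N_{AB}$ is the news and $q_{AB}$ is the metric of the unit sphere. They proved that photons with $dr/du\geqslant0$ escape if $\Omega_{AB}$ is positive definite and $\dot M\leqslant0$, and they asked whether such a condition is necessary. Cao, Li and Wu~\cite{CLW} extended the condition from general relativity (GR) to Brans--Dicke theory (BD). By averaging it over the sphere they arrived at $|\dot m|\leqslant0.3820\,c^3/G$ for the Bondi mass $m$ in GR, which they related to Dyson's maximum luminosity~\cite{Dyson}.

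Later papers connected $\Omega_{AB}$ with photon surfaces~\cite{Amo2} and treated some inward photons~\cite{Amo3}. The strongest general result we know is the null-access theorem of Ref.~\cite{Amo4}. Let $\Omega_i$ be the infimum of the eigenvalues of $\Omega_{AB}$, which is at most $1$. If $\Omega_i>0$, that theorem gives escape for $dr/du>-1+\sqrt{1-2\Omega_i/3}$. This threshold is never below $-0.423$, whereas a radially ingoing photon has $dr/du\simeq-1/2$. If $\Omega_i\leqslant0$, the theorem requires $dr/du$ to exceed a positive constant, so tangential and inward photons are not covered. In both cases the emission radius must be large compared with the coefficients of the $1/r$ expansion and their derivatives, including the $u$-derivatives. The extension to other theories of gravity was left open there.

In this paper we remove these restrictions. The threshold is $-1/2$ for every value of $\Omega_i$, the required radius is explicit and independent of all $u$-derivatives, and no field equation is used. We then drop the assumption that the fall-off is uniform in $u$, which excludes moving black holes. An obstruction does appear in this case, but it is the speed of the source and not its luminosity: tangential photons escape below the speed $c/\sqrt2$ and can be captured above it. Finally, we replace the bounds of Ref.~\cite{CLW} by the sharp consequences of the condition used there.

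Our method is to write Hamilton's equations with $u$ as the time, as in Dirac's front form~\cite{Dirac}, and to follow the direction of the momentum covector. The parameter $u$ was already used in Refs.~\cite{Amo3,Amo4}, and Ref.~\cite{Amo4} exploits the fact that the radiation terms are approximately total derivatives along the ray. Related cancellations are known from light deflection by gravitational waves~\cite{DEF} and from the geodesic completeness of small perturbations of Minkowski spacetime~\cite{LR}. In the variables used here the cancellation is exact.

The paper is arranged as follows. Section~\ref{S2} recalls the Bondi--Sachs formalism and states the fall-off conditions. Section~\ref{S3A} derives the geodesic equations. Escape is proved in Section~\ref{S3B} for uniform fall-off and in Section~\ref{S3C} for moving sources. Sections~\ref{S3D} and~\ref{S3E} give the sharp bounds on the mass loss in BD and GR, and Section~\ref{S3F} treats spherical symmetry. We conclude in Section~\ref{S4}.

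\section{Bondi--Sachs formalism in Brans--Dicke theory}\label{S2}

We use the conventions of Refs.~\cite{CLW,HZ}, with $G=c=1$ and BD coupling $\omega>0$. The Jordan frame metric is
\begin{equation}\label{metric}
ds^2=e^{2\beta}\frac Vr\,du^2-2e^{2\beta}du\,dr+h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu)\,.
\end{equation}
With the scalar field $\varphi=\varphi_0+\varphi_1/r+\cdots$, the field equations give~\cite{HZ}
\begin{align}
V&=-r+2M+O(r^{-1})\,,& \beta&=-\frac{\varphi_1}{2\varphi_0r}+O(r^{-2})\,,\nonumber\\
U^A&=-\frac{\eth_B\hat c^{AB}}{2r^2}+O(r^{-3})\,,&
h_{AB}&=r^2q_{AB}+r\Big(\hat c_{AB}-\frac{\varphi_1}{\varphi_0}q_{AB}\Big)+O(1)\,.\label{expansion}
\end{align}
Here $\hat c_{AB}$ is trace-free and $\eth$ is the covariant derivative of $q_{AB}$. All angular indices and norms refer to $q_{AB}$, except that $h^{AB}$ is the inverse of $h_{AB}$. A dot means $\partial_u$, and $N_{AB}=-\partial_u\hat c_{AB}$. Put
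\begin{equation}
n=\sqrt{\tfrac18N_{AB}N^{AB}}\,,\qquad \psi=\dot\varphi_1/\varphi_0\,,\qquad \kappa=2\omega+3\,.
\end{equation}
The mass aspect then obeys~\cite{HZ}
\begin{equation}\label{balance}
\dot M=-\tfrac14\eth_A\eth_BN^{AB}-n^2-\tfrac14\kappa\psi^2\,,
\end{equation}
and the Bondi mass is $m=\varphi_0\langle M\rangle$, where $\langle\cdot\rangle$ is the average over the unit sphere. GR is the case $\varphi_0=1$, $\varphi_1=0$.

Null geodesics depend only on the conformal class of the metric, so we introduce
\begin{equation}\label{Fgamma}
F=-\frac Vr=1-\frac{2M}r+O(r^{-2})\,,\qquad
\gamma^{AB}=r^2e^{2\beta}h^{AB}=q^{AB}-\frac{\hat c^{AB}}r+O(r^{-2})\,.
\end{equation}
The deviation from flatness is measured at each point by
\begin{equation}\label{eps}
\varepsilon=\max\big\{|F-1|,\ r|\partial_rF|,\ |\eth F|,\ r|U|,\ r^2|\partial_rU|,\ r|\eth U|,\ |\gamma-q|,\ r|\partial_r\gamma|,\ |\eth\gamma|\big\}\,.
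\end{equation}
No $u$-derivative occurs in $\varepsilon$.

Photons are emitted at $u=0$, $r=r_0$. We consider two fall-off conditions. In each, the coordinates cover the stated region, the metric is smooth there, and $\beta$ is bounded.
\begin{itemize}
\item[(U)] There is a constant $R>0$ such that $\varepsilon\leqslant R/r$ for all $u\geqslant0$ and $r\geqslant R$.
\item[(C$_v$)] For a given $0<v<1$ and some $r_1>0$, we have $\varepsilon\to0$ as $r\to\infty$, uniformly in the region
\[
\mathcal W_v=\{r\geqslant r_1\,,\ \ 0\leqslant u\leqslant(1/v-1)\,r\}\,.
\]
\end{itemize}
Condition (U) holds when the expansions (\ref{expansion}) and their first radial and angular derivatives are uniform in $u$, which is the setting of Refs.~\cite{Amo1,CLW,Amo3,Amo4}. Condition (C$_v$) is weaker. With $t=u+r$ it concerns only the region $r\geqslant vt$, so it leaves room for sources moving at speeds below $v$.

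We say that a photon \emph{reaches null infinity} if its geodesic is future complete, $r\to\infty$, and $u$ and $x^A$ have finite limits.

\section{Asymptotic behavior of null geodesics}\label{S3}

\subsection{The geodesic equations}\label{S3A}

The null geodesics of (\ref{metric}) are the orbits with $H=0$ of the Hamiltonian
\begin{equation}\label{H}
H=\tfrac12e^{2\beta}g^{\mu\nu}p_\mu p_\nu=-p_up_r-U^Ap_Ap_r+\tfrac12Fp_r^2+\frac{\gamma^{AB}p_Ap_B}{2r^2}\,.
\end{equation}
The parameter $s$ of this flow is related to the affine parameter by $d\lambda=e^{2\beta}ds$. Let $k=-p_r=du/ds$, which is non-negative for a future directed ray. If $k=0$, then $p_A=0$ and the ray is a generator of a cone $u=\text{const}$. Its affine parameter satisfies $d\lambda\propto e^{2\beta}dr$, so it reaches null infinity. We count this ray as having $dr/du=+\infty$, and assume $k>0$ from now on.

Write $p_A=Le_A$ with $|e|=1$, and define
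\begin{equation}\label{w}
w=\frac L{rk}=\cot\frac\alpha2\,,\qquad b=r\sin\alpha=\frac{2rw}{1+w^2}\,.
\end{equation}
The value $\alpha=0$ is the outgoing null normal of the coordinate sphere, and $\alpha=\pi$ is the ingoing one. In flat spacetime $\alpha$ is the angle between the ray and the outward radial direction, and $b$ is the impact parameter. We abbreviate $\gamma_{ee}=\gamma^{AB}e_Ae_B$ and $(\partial_r\gamma)_{ee}=e_Ae_B\partial_r\gamma^{AB}$.

Divide Hamilton's equations by $du/ds=k$ and eliminate $p_u$ with $H=0$. The equations for $r$, $x^A$, $p_r$ and $p_A$ give, in turn,
\begin{align}
\frac{dr}{du}&=\tfrac12\big(w^2\gamma_{ee}-F\big)\,,\label{dr}\\
\frac{dx^A}{du}&=U^A+\frac wr\gamma^{AB}e_B\,,\label{dx}\\
2r\frac{d\ln k}{du}&=r\partial_rF+2wr^2e_A\partial_rU^A+w^2\big[r(\partial_r\gamma)_{ee}-2\gamma_{ee}\big]\,,\label{dk}\\
2r\frac{d\ln L}{du}&=-\frac1w\,e^A\eth_AF-2re^Ae_B\eth_AU^B-w\,e^Ae_Be_C\eth_A\gamma^{BC}\,.\label{dL}
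\end{align}
Equation (\ref{dL}) is most easily checked in normal coordinates of $q_{AB}$. The derivative $\partial_uH$ occurs only in the equation for $p_u$, which we do not need.

Since $\ln w=\ln L-\ln k-\ln r$, these equations combine into
\begin{equation}\label{dw}
\frac{dw}{du}=\frac{w(1+w^2)}{2r}\,(1+\Delta)\,,
\end{equation}
where
\begin{align}
w(1+w^2)\Delta={}&-e^A\eth_AF+w\big[F-1-r\partial_rF-2re^Ae_B\eth_AU^B\big]\nonumber\\
&-w^2\big[2r^2e_A\partial_rU^A+e^Ae_Be_C\eth_A\gamma^{BC}\big]+w^3\big[\gamma_{ee}-1-r(\partial_r\gamma)_{ee}\big]\,.\label{Delta}
\end{align}
Equation (\ref{dw}) is exact. The right side of (\ref{Delta}) is at most $\varepsilon(1+4w+3w^2+2w^3)$ in absolute value, and
\[
(1+5w)(1+w^2)-(1+4w+3w^2+2w^3)=w\big[(1-w)^2+2w^2\big]\geqslant0\,.
\]
Therefore
\begin{equation}\label{Dbound}
|\Delta|\leqslant\varepsilon\,(5+1/w)\,.
\end{equation}
Similarly, Eq.~(\ref{dr}) can be written as
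\begin{equation}\label{dr2}
\frac{dr}{du}=\frac{1+w^2}2(\cos\alpha+D)\,,\qquad D=\frac{w^2(\gamma_{ee}-1)-(F-1)}{1+w^2}\,,\qquad |D|\leqslant\varepsilon\,.
\end{equation}
As long as $|\Delta|<1$, the quantity $w$ increases and can serve as the parameter. Using $d\ln\sin\alpha/d\ln w=-\cos\alpha$, we obtain
\begin{equation}\label{dudb}
\frac{du}{dw}=\frac b{w^2(1+\Delta)}\,,\qquad
\Big|\frac{d\ln b}{d\ln w}\Big|=\frac{|D-\Delta\cos\alpha|}{1+\Delta}\leqslant\frac{\varepsilon\,(6+1/w)}{1+\Delta}\,.
\end{equation}

The tensor $\Omega_{AB}$ appears only if Eq.~(\ref{dr}) is differentiated once more. At a point where $dr/du=0$, Eqs.~(\ref{Fgamma}) and (\ref{dw}) give $d^2r/du^2=\Omega_{AB}e^Ae^B/r+O(r^{-2})$, in agreement with Refs.~\cite{Amo1,CLW}. Thus $dr/du$ responds to the rate of the radiation, while the equation for $w$ involves only its amplitude.

\subsection{Behavior of $r$ and $u$}\label{S3B}

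We begin with a criterion for arrival. Suppose that a ray starts with $w=w_0>0$ and cannot leave a closed region of the chart, and that $|\Delta|\leqslant1/2$ and $\varepsilon\leqslant1$ along it. On any bounded range of $w$, Eqs.~(\ref{dL}) and (\ref{dudb}) bound $u$, $\ln b$ and $\ln L$. The position and momentum then stay in a compact set, so the geodesic continues until $w=\infty$. Suppose also that
\begin{equation}\label{crit}
|d\ln b/d\ln w|\leqslant1/2\qquad\text{for large }w\,.
\end{equation}
Then $C^{-1}w^{-1/2}\leqslant b\leqslant Cw^{1/2}$ for some constant $C$. It follows that $r\geqslant bw/2\to\infty$, and that $du/dw=O(w^{-3/2})$ is integrable. Equations (\ref{dx}), (\ref{dL}) and (\ref{dw}) show that $|dx/dw|$ and $d\ln L/dw$ are $O(w^{-2})$. Hence $x^A$ converges, and $L$ tends to a positive limit. Finally,
\begin{equation}
\frac{d\lambda}{dw}=e^{2\beta}\,\frac{rw}L\,\frac{du}{dw}=\frac{e^{2\beta}b^2(1+w^2)}{2Lw^2(1+\Delta)}
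\end{equation}
is at least a positive multiple of $1/w$, so $\lambda\to\infty$. Such a ray reaches null infinity.

Now assume (U), and define the increasing convex function
\begin{equation}
\Lambda(\alpha)=3\alpha+\ln\sec\frac\alpha2\,,\qquad 0\leqslant\alpha<\pi\,.
\end{equation}
Consider a photon whose emission angle $\alpha_0\in(0,\pi)$ satisfies
\begin{equation}\label{cond}
b_0\equiv r_0\sin\alpha_0\geqslant10R\,\Lambda(\alpha_0)\,.
\end{equation}
Since $\varepsilon\leqslant R\sin\alpha/b$, inequality (\ref{Dbound}) gives
\begin{equation}\label{D2}
|\Delta|\leqslant\frac Rb(5\sin\alpha+1-\cos\alpha)\leqslant\frac{6R\alpha}b\leqslant\frac{2R\Lambda(\alpha)}b\,.
\end{equation}
At emission we therefore have $|\Delta|\leqslant1/5$ and $r_0\geqslant30R$.

Take the maximal interval on which $|\Delta|<1/2$ and $r>R$. There $\alpha$ decreases. With $d\ln w=-d\alpha/\sin\alpha$, the second relation in (\ref{dudb}) becomes
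\begin{equation}\label{db}
\Big|\frac{db}{d\alpha}\Big|\leqslant\frac{R\,[6+\tan(\alpha/2)]}{1+\Delta}=\frac{2R}{1+\Delta}\,\frac{d\Lambda}{d\alpha}\,.
\end{equation}
Integration yields $|b-b_0|\leqslant4R\Lambda(\alpha_0)$, and so $b\geqslant6R\Lambda(\alpha_0)\geqslant6R\Lambda(\alpha)$. By (\ref{D2}) this gives $|\Delta|\leqslant1/3$, and it also gives $r=b/\sin\alpha\geqslant18R$. Both inequalities defining the interval thus hold with a margin, and neither can fail. The ray continues until $w=\infty$ with $b$ bounded below. Then $r\to\infty$ and $\varepsilon\to0$, so (\ref{crit}) follows from (\ref{dudb}), and the photon reaches null infinity. Using $|\Delta|\leqslant1/3$ in (\ref{db}), and then integrating $du/dw$, we also find
\begin{equation}\label{arrival}
|b-b_0|\leqslant3R\Lambda(\alpha_0)\,,\qquad u_\infty=r_0(1-\cos\alpha_0)\big[1+O\big(R\Lambda(\alpha_0)/b_0\big)\big]\,.
\end{equation}

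It remains to see which photons obey (\ref{cond}). Let $r_0\geqslant52R$. If $dr/du\geqslant0$ at emission, Eq.~(\ref{dr2}) gives $\cos\alpha_0\geqslant-1/52$, so $\alpha_0<1.591$. The ratio $\Lambda(\alpha)/\sin\alpha$ is increasing, since $\Lambda/\alpha$ and $\alpha/\sin\alpha$ both are, and it is below $5.14$ at $\alpha=1.591$. Hence (\ref{cond}) holds. If (\ref{cond}) fails, then $\chi=\pi-\alpha_0<\pi/2$. The bounds $\sin\chi\geqslant2\chi/\pi$ and $\sin(\chi/2)\geqslant\chi/\pi$ give $\chi<5\pi(R/r_0)[3\pi+\ln(\pi/\chi)]$. Treating the cases $\chi\leqslant R/r_0$ and $\chi>R/r_0$ separately, we get
\begin{equation}\label{cone}
\pi-\alpha_0<\frac{5\pi R}{r_0}\Big(3\pi+\ln\frac{\pi r_0}R\Big)\,.
\end{equation}
We have proved the following.

\begin{theorem}\label{T1}
Assume (U). Every photon satisfying (\ref{cond}) reaches null infinity. For $r_0\geqslant52R$ this includes all photons emitted with $dr/du\geqslant0$, and any photon that fails to reach null infinity is emitted within the cone (\ref{cone}).
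\end{theorem}

By Eq.~(\ref{dr}), a photon with $dr/du\geqslant\xi$ has
\begin{equation}\label{xi}
w_0^2\geqslant\frac{1+2\xi-\varepsilon}{1+\varepsilon}\,.
\end{equation}
So for any fixed $\xi>-1/2$, all photons with $dr/du\geqslant\xi$ escape once $r_0/R$ is large. The threshold of Ref.~\cite{Amo4} is therefore replaced by $-1/2$, whatever the values of $\dot M$, $N_{AB}$ and $\dot\varphi_1$.

The effect of a negative $\Omega_{AB}$ can also be estimated. For a tangential photon, (\ref{arrival}) gives $\varepsilon=O(R/r_0)$ along the whole ray. By (\ref{dr2}), $r$ can decrease only while $|\cos\alpha|=O(R/r_0)$, and in that range $d\ln r/d\alpha=O(R/r_0)$. Since $\alpha$ is monotonic, the total decrease of $r$ is $O(R^2/r_0)$, however intense the radiation is.

\subsection{The sufficient condition for moving sources}\label{S3C}

We now assume only (C$_v$). Define
\begin{equation}\label{xic}
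w_v=\frac v{\sqrt{1-v^2}}\,,\qquad \xi_c(v)=\frac{w_v^2-1}2=\frac{2v^2-1}{2(1-v^2)}\,.
\end{equation}
Fix $\xi>\xi_c(v)$ and a number $w_*$ with $w_v<w_*<\sqrt{1+2\xi}$. By (\ref{xi}), a photon emitted with $dr/du\geqslant\xi$ has $w_0\geqslant w_*$ if $r_0$ is large.

Let $r_*=r_0w_*^2/(1+w_*^2)$, and let $\mathcal W'$ be the part of $\mathcal W_v$ where $r\geqslant r_*/2$. Put
\begin{equation}
\delta=(6+1/w_*)\sup_{\mathcal W'}\varepsilon\,,\qquad \sigma=\frac\delta{1-\delta}\,.
\end{equation}
Both tend to zero as $r_0\to\infty$. Take $r_0$ so large that $r_*/2>r_1$ and $\delta\leqslant1/3$, which gives $\sigma\leqslant1/2$. While the ray is in $\mathcal W'$, Eqs.~(\ref{Dbound}) and (\ref{dudb}) show that $|\Delta|\leqslant\delta$, that $w$ increases, and that $|d\ln b/d\ln w|\leqslant\sigma$. Consequently
\begin{equation}\label{rlow}
r\geqslant r_0\Big(\frac{w_0}w\Big)^{1+\sigma}\frac{1+w^2}{1+w_0^2}\geqslant\frac{r_0w_0^2}{1+w_0^2}\Big(\frac w{w_0}\Big)^{1-\sigma}\geqslant r_*\,.
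\end{equation}
For $\tilde w\leqslant w$ we also have $b(\tilde w)\leqslant b(w)(w/\tilde w)^\sigma$. Integrating $du/dw$ and using $(1-\delta)(1+\sigma)=1$, we get
\begin{equation}\label{uup}
\frac ur\leqslant\frac{2w}{(1-\delta)(1+w^2)}\int_{w_0}^w\Big(\frac w{\tilde w}\Big)^\sigma\frac{d\tilde w}{\tilde w^2}
\leqslant\frac{2\,[(w/w_*)^{1+\sigma}-1]}{1+w^2}\,.
\end{equation}
As $\sigma\to0$, the last expression converges uniformly on $w\geqslant w_*$ to
\[
\frac{\sin\alpha}{w_*}+\cos\alpha-1\leqslant\sqrt{1+w_*^{-2}}-1<\frac1v-1\,.
\]
For large $r_0$, inequalities (\ref{rlow}) and (\ref{uup}) therefore prevent the ray from leaving $\mathcal W'$. By the criterion of Section~\ref{S3B}, it reaches null infinity.

To show that $\xi_c(v)$ cannot be lowered, we use a Schwarzschild black hole moving at a speed $v_0<v$. We first verify (C$_v$) for it. In outgoing Eddington--Finkelstein coordinates $(\bar u,\bar r,\bar x^A)$, with mass $M_0$ and $\ell=1/\bar r$, the rescaled metric is
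\begin{equation}
\ell^2ds^2=-(\ell^2-2M_0\ell^3)\,d\bar u^2+2\,d\bar u\,d\ell+q_{AB}\,d\bar x^Ad\bar x^B\,.
\end{equation}
It is smooth in the coordinates and in $M_0$ up to null infinity, $\ell=0$. For $M_0=0$, choose an inertial frame with the same origin in which the line $\bar r=0$ moves at speed $v_0$. The retarded spherical coordinates of this frame define functions $u$ and $x^A$ on $\ell=0$. For any $M_0$, extend these functions as constants along the null geodesics that leave the cuts $u=\text{const}$ orthogonally into the spacetime, and define $r$ by $\det h_{AB}=r^4\det q_{AB}$. This is the standard construction of Bondi coordinates~\cite{TW}.

Let $Z=1/v-1$, and consider the set
\[
\mathcal K=\{0\leqslant u\leqslant4Z\,,\ \ r\geqslant\max(1,u/Z)\}\,,
\]
including its points at null infinity. For $M_0=0$ it is a compact union of segments of generators. It avoids the line $\bar r=0$, on which $u=(1/v_0-1)r$. Geodesics depend smoothly on parameters. So for small $M_0$ the Bondi coordinates exist on $\mathcal K$, and in the compactified chart they differ from the flat ones by $O(M_0)$ together with their derivatives. In particular, $\varepsilon+|\beta|=O(M_0)$ on the part $1\leqslant r\leqslant4$ of $\mathcal K$.

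A common rescaling of $\bar u$, $\bar r$ and $M_0$ multiplies the metric by a constant. It commutes with the construction and leaves $\varepsilon$ and $\beta$ unchanged. Hence, for fixed $M_0$ and large $r_1$, the rescaled copies of $\mathcal K$ provide coordinates on $\mathcal W_v$ with $\varepsilon+|\beta|=O(M_0/r)$. These coordinates are one-to-one, because two labels of the same event would have nearly equal $r$ and would lie in one copy of $\mathcal K$. Thus (C$_v$) holds. The news of the Schwarzschild solution vanishes in every Bondi frame, so $\dot M=0$ by (\ref{balance}), and $\Omega_{AB}=q_{AB}$.

Now take an event with $u=0$ and $r=r_0$, in a direction $\mathbf n$ at an angle $\vartheta$ to the velocity $\mathbf v_0$. Emit the photon that is radially ingoing in the barred coordinates. This photon falls into the black hole. For $M_0=0$, its direction is the null direction other than $(1,\mathbf n)$ in the plane spanned by $(1,\mathbf n)$ and $(1,\mathbf v_0)$. Its momentum is therefore $(1,\mathbf v_0)$ plus a multiple of $(1,\mathbf n)$, up to a positive factor. In flat spacetime $w=|\mathbf p_\perp|/(p^0-\mathbf p\cdot\mathbf n)$, where $\mathbf p_\perp$ is the part of $\mathbf p$ orthogonal to $\mathbf n$. The multiple of $(1,\mathbf n)$ drops out, and
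\begin{equation}
w_0=\frac{v_0\sin\vartheta}{1-v_0\cos\vartheta}\,.
\end{equation}
As $\vartheta$ goes from $0$ to $\arccos v_0$, this goes from $0$ to $w_{v_0}$, and $dr/du$ goes from $-1/2$ to $\xi_c(v_0)$. For $M_0>0$, the same rescaling shows that $dr/du$ changes by $O(M_0/r_0)$, uniformly in $\vartheta$. By continuity in $\vartheta$, each value of $dr/du$ strictly between $-1/2$ and $\xi_c(v_0)$ is taken by a captured photon at every sufficiently large $r_0$. Since $v_0$ can be as close to $v$ as we like, we obtain the following.

\begin{theorem}\label{T2}
Assume (C$_v$) and let $\xi>\xi_c(v)$. For all sufficiently large $r_0$, every photon emitted with $dr/du\geqslant\xi$ reaches null infinity. For every $\xi<\xi_c(v)$ this statement is false, even among vacuum spacetimes with vanishing news.
\end{theorem}

The threshold $\xi_c$ changes sign at $v=1/\sqrt2$. A black hole faster than this captures some tangential photons emitted at arbitrarily large radii, although $\Omega_{AB}=q_{AB}$ and $\dot M=0$. The earlier theorems thus rely in an essential way on the uniformity of the expansion in $u$.

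\subsection{The rate of mass loss in Brans--Dicke theory}\label{S3D}

The sufficient condition of Ref.~\cite{CLW} is no longer needed for escape, but we can still ask how much mass loss it allows. The eigenvalues of $\Omega_{AB}$ are $1+\dot M\pm n$, so that condition reads
\begin{equation}\label{old}
\text{(a)}\quad n\leqslant1+\dot M\,,\qquad\qquad\text{(b)}\quad 2\dot M\leqslant\psi\leqslant1\,.
\end{equation}
As in Ref.~\cite{CLW}, we work with the asymptotic data at a fixed $u$. These are a smooth trace-free tensor $N_{AB}$ and a smooth function $\psi$, with $\dot M$ given by (\ref{balance}). Let
\begin{equation}
I_1=\langle n\rangle\,,\qquad I_2=\langle n^2\rangle\,,\qquad J=\tfrac14\kappa\langle\psi^2\rangle\,.
\end{equation}
Then $\varphi_0J$ is the scalar energy flux, and $|\dot m|=\varphi_0(I_2+J)$.

Averaging (a) gives
\begin{equation}\label{avg}
I_1+I_2\leqslant1-J\,.
\end{equation}
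Together, (a) and (b) give $n\leqslant1+\psi/2\leqslant3/2$. Hence $I_2\leqslant\frac32I_1$, and (\ref{avg}) yields $I_2\leqslant\frac35(1-J)$. The same pointwise bound gives $\psi^2\geqslant4(n-1)_+^2$, where the subscript denotes the positive part. By the Cauchy--Schwarz inequality,
\[
I_2-I_1\leqslant\langle n(n-1)_+\rangle\leqslant\sqrt{I_2J/\kappa}\,.
\]
Adding this to (\ref{avg}), we find $2I_2\leqslant1-J+\sqrt{I_2J/\kappa}$. Therefore $J\leqslant1$ and
\begin{equation}\label{BDbound}
|\dot m|\leqslant\varphi_0\big[J+I_*(J)\big]\,,\qquad
I_*(J)=\min\bigg\{\frac35(1-J)\,,\ \frac1{16}\bigg(\sqrt{\frac J\kappa}+\sqrt{\frac J\kappa+8(1-J)}\bigg)^2\bigg\}\,.
\end{equation}

We next construct data that approach equality. Let $z=\cos\theta$. In the orthonormal frame of the spherical coordinates, take
\begin{equation}
N_{\hat\theta\hat\theta}=-N_{\hat\phi\hat\phi}=2n_+(z)\,,\qquad N_{\hat\theta\hat\phi}=2n_\times(z)\,,
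\end{equation}
with both functions vanishing near the poles. Then
\begin{equation}\label{axi}
n^2=n_+^2+n_\times^2\,,\qquad \tfrac14\eth_A\eth_BN^{AB}=\tfrac12\frac{d^2}{dz^2}\big[(1-z^2)n_+\big]\,.
\end{equation}
The second identity follows by integrating against a test function $g(z)$, whose Hessian is diagonal with entries differing by $(1-z^2)g''(z)$. Note that $n_\times$ does not enter the divergence.

Suppose that $\tau\geqslant0$, $\mu$ and $\Psi$ are smooth even functions of $y$, compactly supported in $(-\frac12,\frac12)$, such that
\begin{equation}\label{profile}
\int\mu\,dy=\int\big(\tau^2+\tfrac14\kappa\Psi^2\big)dy\,,\qquad\max(\tau+\mu)<1\,.
\end{equation}
The equation $Y''=2(\mu-\tau^2-\frac14\kappa\Psi^2)$ has a solution compactly supported in the same interval, because its right side is even and has zero integral. Fix $0<a<1$, and divide $[-a,a]$ into intervals of equal length $\eta$ with centers $z_j$. On the $j$th interval put $y=(z-z_j)/\eta$ and
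\begin{equation}\label{data}
n_\times=\tau(y)\,,\qquad\psi=\Psi(y)\,,\qquad n_+=\frac{\eta^2Y(y)}{1-z^2}\,.
\end{equation}
Let all three vanish for $|z|\geqslant a$. These data are smooth, and Eqs.~(\ref{balance}) and (\ref{axi}) give
\begin{equation}
\dot M=-\mu-n_+^2\,,\qquad n\leqslant\tau+|n_+|\,,\qquad n_+=O(\eta^2)\,.
\end{equation}
So (a) holds for small $\eta$, and (b) holds if $-2\mu\leqslant\Psi\leqslant1$. Letting first $\eta\to0$ and then $a\to1$, we have
\begin{equation}\label{limit}
|\dot m|/\varphi_0\to\int\mu\,dy\,,\qquad \tfrac14\kappa\langle\psi^2\rangle\to\tfrac14\kappa\int\Psi^2dy\,.
\end{equation}

It remains to choose the profiles. Given $0\leqslant J<1$, define
\[
\nu=\frac{I_*}{1-J-I_*}\,,\qquad f=\frac{1-J}{\nu(\nu+1)}\,,
\]
so that $f\nu^2=I_*$ and $f\nu=1-J-I_*$. Since $\frac12(1-J)\leqslant I_*\leqslant\frac35(1-J)$, we have $1\leqslant\nu\leqslant3/2$ and $0<f\leqslant1/2$. The inequality $2I_*\leqslant1-J+\sqrt{I_*J/\kappa}$ gives $\kappa f(\nu-1)^2\leqslant J$. We can thus choose $\Psi_1\leqslant0$ with
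\[
\kappa f(\nu-1)^2+\tfrac14\kappa(1-f)\Psi_1^2=J\,.
\]
Then $\frac14\kappa\Psi_1^2\leqslant2J<2$, and $\kappa>3$ implies $\Psi_1>-2$. Consider the step functions
\begin{equation}\label{steps}
(\tau,\mu,\Psi)=\begin{cases}(\nu,\ 1-\nu,\ 2\nu-2)\,,&|y|<f/2\,,\\ (0,\ 1,\ \Psi_1)\,,&f/2<|y|<1/2\,.\end{cases}
\end{equation}
Both values lie in the convex set
\[
\mathcal C=\{\tau\geqslant0\,,\ \ \tau+\mu\leqslant1\,,\ \ -2\mu\leqslant\Psi\leqslant1\}\,,
\]
which also contains the origin. Both integrals in (\ref{profile}) equal $J+I_*$, and $\frac14\kappa\int\Psi^2dy=J$.

We turn (\ref{steps}) into admissible profiles by three arbitrarily small changes. First, increase $f$ slightly while keeping the two values fixed. The right integral in (\ref{profile}) then exceeds the left one, because their difference grows at the rate
\[
\nu+\nu^2+\kappa(\nu-1)^2-\tfrac14\kappa\Psi_1^2>0\,.
\]
Second, set the functions to zero near $y=\pm\frac12$ and convolve them with a narrow, even, non-negative mollifier. The values stay in $\mathcal C$ and the strict inequality persists. Third, multiply all three functions by the ratio of the left integral to the right one, which is slightly less than $1$. This restores the equality in (\ref{profile}), makes $\max(\tau+\mu)<1$, and keeps the values in $\mathcal C$. With (\ref{limit}), this proves the following.

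\begin{theorem}\label{T3}
Conditions (\ref{old}) imply $J\leqslant1$ and the bound (\ref{BDbound}). For each $J\in[0,1)$ there are smooth data obeying (\ref{old}) whose scalar flux and mass loss rate are arbitrarily close to $\varphi_0J$ and $\varphi_0[J+I_*(J)]$.
\end{theorem}

\subsection{The case in GR}\label{S3E}

In GR, conditions (\ref{old}) become $\Omega_{AB}\geqslant0$ and $\dot M\leqslant0$. They force $n\leqslant1$, so $I_2\leqslant I_1$, and (\ref{avg}) gives $I_2\leqslant1/2$. Equality would require the continuous function $n$ to take only the values $0$ and $1$, with average $1/2$, which is impossible on a connected sphere. Restoring units,
\begin{equation}\label{half}
|\dot m|<\frac{c^3}{2G}\,.
\end{equation}
For $J=0$ the construction above has $\nu=1$ and $\Psi=0$, so it lies within GR and shows that the constant $1/2$ is sharp. In this case $\mu\geqslant0$. We may therefore replace $(\tau,\mu)$ by $(\zeta\tau,\zeta^2\mu)$, where $\zeta(u)$ is a smooth function with compact support, $0\leqslant\zeta\leqslant1$ and maximum $1$. This gives a burst of finite duration that obeys (\ref{old}) at all times and has the same peak luminosity.

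In particular, $|\dot m|\leqslant0.3820\,c^3/G$ does not follow from (\ref{old}). In Ref.~\cite{CLW}, the function $\sqrt{5-x}$ in the lower bound on $\dot M$ is replaced by its tangent line at $x=0$ before averaging. The tangent line lies above the function, so this step makes the condition more restrictive. The number $0.3820$ belongs to that stronger condition.

If only $\Omega_{AB}\geqslant0$ is imposed, then $I_2\leqslant1-I_1$, and $I_1=0$ implies $I_2=0$. Hence
\begin{equation}\label{one}
|\dot m|<\frac{c^3}G\,.
\end{equation}
This is sharp as well. Take $\tau$ and $\mu$ from (\ref{steps}) with any $\nu>1$ and $f=1/[\nu(\nu+1)]$, set $\Psi=0$, and omit the constraint coming from (b) in $\mathcal C$. The same construction gives $|\dot m|\to\nu/(\nu+1)$, which tends to $1$ as $\nu\to\infty$. The value $c^3/G$ is the one found in Ref.~\cite{Amo2} for a spherical flux of matter. Here it is approached by gravitational radiation alone.

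\subsection{The case in spherically symmetric spacetime}\label{S3F}

In spherical symmetry $\eth F=0$, so the term $1/w$ is absent from (\ref{Dbound}) and (\ref{dudb}). The proof in Section~\ref{S3B} then works with $\Lambda(\alpha)=3\alpha$. Under (U), a photon escapes whenever
\begin{equation}
r_0\sin\alpha_0\geqslant30R\,\alpha_0\,,
\end{equation}
and the exceptional cone has angle $O(R/r_0)$. This is the order of the Schwarzschild capture cone, whose angle is asymptotic to $3\sqrt3M_0/r_0$. In BD, the restrictions on $\dot\varphi_1$ obtained for this case in Ref.~\cite{CLW} are not needed.

For the outgoing Vaidya solution, Eq.~(\ref{dw}) reduces to
\begin{equation}
2r\frac{dw}{du}=w\Big(1+w^2-\frac{4M(u)}r\Big)\,.
\end{equation}
If $0\leqslant M(u)\leqslant M_0$, then (U) holds with $R=2M_0$ for any $\dot M$. The luminosity of these solutions can be arbitrarily large~\cite{JV}, while the escape region guaranteed by Theorem~\ref{T1} stays the same. That a Vaidya burst need not stop a distant photon was already observed in the appendix of Ref.~\cite{Amo3}.

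Without spherical symmetry, the logarithm in (\ref{cone}) cannot be removed under (U). To see this, take $\beta=0$, $U^A=0$, $\gamma^{AB}=q^{AB}$ and
\begin{equation}
F=1-\frac{2M_0}r\big[1+S(r/r_1)\cos\theta\big]\,,
\end{equation}
where $S$ is smooth and non-decreasing, vanishes on $(0,1]$, and equals $1$ on $[2,\infty)$. This static metric is a test of the hypothesis (U) and is not meant to solve the vacuum equations. It obeys (U) with $R$ a numerical multiple of $M_0$, and it is Schwarzschild for $r\leqslant r_1$. The ray that is radially ingoing at $r=r_1$, $\theta=\pi/2$ is therefore captured.

Normalize this ray by $p_u=-1$ and follow it backwards. Equation (\ref{H}) gives
\[
k=\frac2{F+w^2}\,,\qquad \frac{dp_\theta}{du}=-\frac{kM_0S\sin\theta}r\,,\qquad\frac{d\theta}{du}=\frac{p_\theta}{kr^2}\,.
\]
Let $r_1\geqslant16M_0$. As long as $w\leqslant1/2$ and $|\theta-\pi/2|\leqslant1$, the quantities $k$, $-dr/du$ and $\sin\theta$ lie between positive numerical constants. Hence, with numerical constants $C_1,C_2>0$,
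\[
C_1M_0\ln(r/2r_1)\leqslant|p_\theta|\leqslant C_2M_0\ln(r/r_1)\,.
\]
The upper bound makes $w=|p_\theta|/(rk)$ and $\theta-\pi/2$ of order $M_0/r_1$. So for a fixed, sufficiently large $r_1/M_0$, the two provisos hold for all $r\geqslant r_1$. The lower bound then shows that, at large $r_0$, the angle $\pi-\alpha_0=2\arctan w$ of this captured ray is at least a constant multiple of $(R/r_0)\ln(r_0/R)$.

\section{Conclusions and discussion}\label{S4}

We have shown that the escape of light emitted at large $r$ depends on the amplitude of the gravitational field and on the speed of its sources, with no condition on the rate of Bondi mass loss. With uniform fall-off, all photons escape except possibly those in a cone of angle $O[(R/r_0)\ln(r_0/R)]$ around the inward direction. With moving sources, the threshold is $\xi_c(v)$. Both statements are optimal in the senses specified above. The condition $\Omega_{AB}\geqslant0$ of Refs.~\cite{Amo1,CLW} is thus not necessary for escape, and it is not sufficient unless the expansion is uniform in $u$.

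The escape proofs use only the form (\ref{metric}) of the metric and the size of $\varepsilon$. They apply to any metric theory of gravity with this fall-off, and in any spacetime dimension $d\geqslant4$. In higher dimensions they lower the threshold $-0.423$ of Ref.~\cite{Amo3} to $-1/2$. Under (U), Theorem~\ref{T1} also removes the assumption $\Omega_i>0$ from Lemma~3.13 of Ref.~\cite{Amo5} on dark horizons, where it is used only to ensure that nearly tangential photons escape.

Concerning the maximum luminosity, the escape of light imposes no bound. The numbers $c^5/(2G)$ and $c^5/G$ are instead the sharp limits for a local property, namely that no tangential photon is accelerated inward at leading order in $1/r$. The first applies when the mass aspect is non-increasing in every direction, and the second when it is unrestricted.

These results have some limitations. Conditions (U) and (C$_v$) are assumptions on the metric, and we have not derived them from initial data. The numerical constants in Theorem~\ref{T1} are not optimized. The examples of Sections~\ref{S3D} and~\ref{S3E} are data at null infinity satisfying the balance law (\ref{balance}), and we have not constructed sources for them. Their news varies on small angular scales, so it would be interesting to find the sharp constants when only low multipoles are present.

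\end{document}
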